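\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\Dt}{\mathcal{D}^{\rm tan}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\EFM}{\mathrm{EFM}}
\newcommand{\quo}{\mathrm{quo}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sig}{\sigma_{n,N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

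\title{Sharp quantitative genericity of Fr\'echet sample means\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian $n$-manifold. Groisser, Jung and Schwartzman proved that the
Fr\'echet means of $N$ i.i.d.\ absolutely continuous random points of $M$ almost surely avoid any
given set of volume zero. We prove sharp quantitative forms of this theorem. If $\Ric\ge0$ and the
data have density at most $L$, then a set $A$ contains a sample mean with probability at most
$\sig L\,\vol(A)$, where $\sig\le(eN)^{n/2}$ is the optimal constant for $\R^n$. Earlier Jacobian
estimates give $N^n$. The constant $\sig$ is best possible on every manifold, and for each
$N\ge2$ the inequality characterizes nonnegative Ricci curvature. On an arbitrary complete manifold
we show that the image of the sample mean under a submersion to a $k$-manifold has density
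$O(N^{k/2})$ when the data have bounded density and compact support. Up to an event of vanishing
probability, the same holds for every nonsingular law with finite first moment. In particular, a
sample mean comes within $\eps$ of a codimension-$k$ submanifold with probability
$O((\sqrt N\eps)^k)+o(1)$. Nothing is assumed about population means or their cut loci. We end
with an application to partial scaling-rotation means of positive-definite matrices.
\end{abstract}

\noindent{\small\emph{MSC2020 subject classifications:} Primary 62R30, 60D05; secondary 60E15, 53C21.}

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a complete, connected Riemannian manifold of dimension $n$, with distance $d$ and
volume measure $\vol$, and put $c(p,q)=\frac12d(p,q)^2$. For a configuration
$Q=(q_1,\dots,q_N)\in M^N$, the \emph{Fr\'echet mean set} $\FM(Q)$ is the nonempty compact set of
minimizers of
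\[
F_Q=\sum_{i=1}^N c(\cdot,q_i).
\]
When $\X=(X_1,\dots,X_N)$ is a random sample, the points of $\FM(\X)$ are its \emph{Fr\'echet sample
means}.

Groisser, Jung and Schwartzman \cite[Theorems 1.1 and 1.3]{GJS} showed that if $\vol(A)=0$, then
$\{Q:\FM(Q)\cap A\ne\emptyset\}$ has volume zero in $M^N$. Hence the means of an absolutely
continuous i.i.d.\ sample almost surely miss $A$, and in particular miss any given submanifold of
positive codimension. This leaves open how likely a sample mean is to fall in a set of small
positive volume, or close to a submanifold, and how the answer depends on $N$. We answer both
questions.

Let $B\subset\R^n$ be the open ball of volume $1$ centered at the origin, and let
\begin{equation}\label{eq:sigma}
\sig=N^n\,(\underbrace{1_B*\dots*1_B}_{N})(0).
\end{equation}
This is the density at $0$ of the average of $N$ independent uniform points of $B$. One has
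$\sig\le(eN)^{n/2}$ (Lemma \ref{lem:euclid}), and the local central limit theorem gives
$N^{-n/2}\sig\to(1+\frac n2)^{n/2}/\Gamma(1+\frac n2)$ as $N\to\infty$. Our first main result is
the following.

\begin{thm}\label{thm:ricci}
For each $N\ge2$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Ric\ge0$ on $M$.
\item[(ii)] Whenever $X_1,\dots,X_N$ are i.i.d.\ with density at most $L$, and $A\subset M$ is Borel,
\begin{equation}\label{eq:ricci}
\Pr\{\FM(\X)\cap A\ne\emptyset\}\ \le\ \sig\,L\,\vol(A).
\end{equation}
\end{itemize}
There is no $M$ on which {\rm(ii)} holds with a constant smaller than $\sig$.
\end{thm}

The second main result needs no curvature hypothesis, and treats all codimensions at once.

\begin{thm}\label{thm:general}
Let $\pi:O\to P$ be a submersion from an open set $O\subset M$ to a Riemannian manifold $P$ of
dimension $k\ge1$, and let $K\subset O$ be closed in $M$. Let $X_1,X_2,\dots$ be i.i.d.\ with law
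$\mu$. Assume one of the following.
\begin{itemize}
\item[(a)] $\mu$ has a density that is at most $L$ and vanishes off a compact set $S$.
\item[(b)] $\mu$ has finite first moment and is not singular with respect to $\vol$.
\end{itemize}
Then there are a constant $C$ and a sequence $\eta_N\to0$ such that, for all $N\ge2$ and all Borel
sets $A\subset P$,
\begin{equation}\label{eq:general}
\Pr\{\FM(\X)\cap K\cap\pi^{-1}(A)\ne\emptyset\}\ \le\ C\,N^{k/2}\,\vol_P(A)+\eta_N .
\end{equation}
In case {\rm(a)} we may take $\eta_N=0$, and $C$ depends only on $M,\pi,K,S$ and $L$.
\end{thm}

\begin{cor}\label{cor:tube}
Let $\Sigma\subset M$ be a properly immersed submanifold of codimension $k\ge1$, and let $\mu$
satisfy {\rm(a)} or {\rm(b)}. There are a constant $C$ and a sequence $\eta_N\to0$, with $\eta_N=0$
in case {\rm(a)}, such that for all $N\ge2$ and $\eps\ge0$,
\[
\Pr\{d(\FM(\X),\Sigma)\le\eps\}\ \le\ C(\sqrt N\,\eps)^k+\eta_N .
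\]
\end{cor}

Taking $\pi$ to be the identity of $M$, $\mu$ uniform on larger and larger balls, and $\vol(A)=0$,
we recover from Theorem \ref{thm:general} the theorems of \cite{GJS} quoted above. The exponent
$k/2$ is optimal on every manifold, and the moment hypothesis in (b) cannot be dropped
(Remark \ref{rem:sharp} and Example \ref{ex:moment}). Almost every configuration has just one mean
\cite{AM}, so for absolutely continuous data \eqref{eq:ricci} and \eqref{eq:general} can be read as
bounds on densities. The proofs do not use this fact.

The closest earlier estimates come from optimal transport. On compact manifolds with $\Ric\ge0$, Kim
and Pass \cite{KP2} showed that the mean, as a function of one data point, has Jacobian at least
$N^{-n}$. The case $N=2$ is due to Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}.
Conditioning on the other data points, one obtains \eqref{eq:ricci} with $N^n$ in place of $\sig$.
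The two constants agree for $N=2$, and $\sig<N^n$ for all $N\ge3$. The same circle of ideas gives
absolute continuity of the mean as soon as one data point is absolutely continuous; see \cite{KP2},
and Ma \cite{Ma} for noncompact manifolds. An argument that moves only one point cannot improve on
$N^n$, even in $\R^n$. Han and Liu \cite{HL} characterize lower Ricci bounds by an entropy
inequality for Wasserstein barycenters, but there the data are optimally coupled rather than
independent. For $M=\R^n$, inequality \eqref{eq:ricci} is due to Rogozin \cite{Rog} when $n=1$ and
to Ju\v{s}kevi\v{c}ius and Lee \cite{JL} in general, and the bound $(eN)^{n/2}$ is due to Bobkov and
Chistyakov \cite{BC}.

The scale $N^{-1/2}$ is familiar from limit theorems for Fr\'echet means \cite{BP,EH,HLW}, including
Nakabayashi's recent one \cite{Nak}. These theorems assume a unique population mean and some
regularity of the population Fr\'echet function near it. They assert weak convergence, which does
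not control arbitrary small sets. Lytchak and Huckemann \cite{LH} excluded ``stickiness'' on complete
manifolds by showing that the cut locus of a mean carries no mass. To our knowledge, no bound of
order $N^{n/2}$ on curved manifolds has appeared before, and neither has Corollary \ref{cor:tube}.

The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:ricci} comes from a purely geometric
comparison theorem. For integrable $f:M\to[0,\infty)$, let $f^*$ be the radial nonincreasing function
on $\R^n$ whose superlevel sets have the same volumes as those of $f$.

\begin{thm}\label{thm:comparison}
Suppose $\Ric\ge0$. For integrable $f_1,\dots,f_N:M\to[0,\infty)$ and Borel $A\subset M$,
\[
\int_{M^N}\#\big(\FM(Q)\cap A\big)\prod_{i=1}^Nf_i(q_i)\,dQ\ \le\ N^n\,(f_1^**\dots*f_N^*)(0)\,\vol(A).
\]
In particular, for every Borel set $S\subset M$ of finite volume,
\[
\vol\{Q\in S^N:\FM(Q)\cap A\ne\emptyset\}\ \le\ \sig\,\vol(S)^{N-1}\vol(A).
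\]
\end{thm}

Our strategy for Theorem \ref{thm:comparison} is to integrate over the manifold of pre-barycenters
introduced in \cite{GJS}. In Section \ref{sec:count} this gives an exact formula for the left-hand
side. In Section \ref{sec:comparison} we bound the formula, one point $p$ at a time, by a
convolution in $T_pM$. This is where independence enters. Section \ref{sec:converse} completes the
proof of Theorem \ref{thm:ricci}.

Integrating the resulting pointwise bound over the fibers of $\pi$ would give $N^{n/2}$ in
\eqref{eq:general} rather than $N^{k/2}$. So Theorem \ref{thm:general} needs a different argument.
Section \ref{sec:perturb} supplies it, in the form of an estimate for the minimizers of a randomly
perturbed semiconcave function on a Euclidean ball. We apply that estimate to i.i.d.\ samples in
Section \ref{sec:iid}, and to equivariant and partial scaling-rotation means in
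Section \ref{sec:psr}. Two standard lemmas are proved in Appendix \ref{sec:app}.

Some conventions are needed. Manifolds and maps between them are $C^\infty$, and manifolds have no
boundary. Throughout, $N\ge2$ and $o\in M$ is a base point. A law $\mu$ has \emph{finite first moment}
if $\int d(o,\cdot)\,d\mu<\infty$. It is \emph{not singular} if its absolutely continuous part is
nonzero. Densities are Borel functions and are taken with respect to $\vol$. The set
$\{(Q,p):p\in\FM(Q)\}$ is closed, so for Borel $A$ the set $\{Q:\FM(Q)\cap A\ne\emptyset\}$ is
analytic, hence universally measurable. Probability spaces are complete. We write $B_r(p)$ and
$\bar B_r(p)$ for open and closed balls in $M$, $\BB_r$ for the closed ball of radius $r$ about
$0\in\R^n$, and $|E|$ for Lebesgue measure. The letter $C$ denotes constants that may change from
line to line, but never depend on $N$ or $A$.

\section{Pre-barycenters and a counting formula}\label{sec:count}

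We recall some facts about cut loci; see \cite{Chavel,Sakai}. The cut locus $\CL(p)$ is closed and
has volume zero. The map $\exp_p$ carries an open star-shaped set $\Dt(p)\subset T_pM$
diffeomorphically onto $M\setminus\CL(p)$, and $\exp_p^{-1}$ denotes the inverse of this
diffeomorphism. The union of the sets $\Dt(p)$ is open in $TM$. The set $\{(p,q):q\notin\CL(p)\}$ is
open, $c$ is smooth on it, and there
\begin{equation}\label{eq:grad}
\grad_p c(p,q)=-\exp_p^{-1}(q).
\end{equation}
For $v\in\Dt(p)$, let $J(v)>0$ be the Jacobian of $\exp_p$ at $v$. Let $H(v)$ be the Hessian at $p$
of $c(\cdot,\exp_pv)$, regarded as a symmetric endomorphism of $T_pM$.

The next lemma is well known; compare \cite[Section 3]{LH}. A proof is given in
Appendix \ref{sec:app}.

\begin{lemma}\label{lem:semiconcave}
Let $z$ be a coordinate system on $M$ whose range contains $\BB_2$. There is a constant $C$ such
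that, for every $q\in M$, the function $c(z,q)-C(1+d(o,q))|z|^2$ is concave on $\BB_2$.
\end{lemma}

\begin{lemma}\label{lem:mean}
Let $p\in\FM(Q)$. Then:
\begin{itemize}
\item[(a)] $d(o,p)\le\frac2N\sum_id(o,q_i)$.
\item[(b)] No $q_i$ lies in $\CL(p)$. The vectors $v_i=\exp_p^{-1}(q_i)$ satisfy $\sum_iv_i=0$, and
$\sum_iH(v_i)$ is positive semidefinite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $r=d(o,p)$ and $r_i=d(o,q_i)$. Then $\sum_i(r-r_i)^2\le2F_Q(p)\le2F_Q(o)=\sum_ir_i^2$, so
$Nr^2\le2r\sum_ir_i$.

(b) The first assertion is known (\cite[Lemma 3.1]{KP1}, \cite[Theorem 1.1]{LH}); we recall the
argument. For small $v\in T_pM$ put
\[
\Delta_i(v)=c(\exp_pv,q_i)+c(\exp_p(-v),q_i)-2c(p,q_i).
\]
By Lemma \ref{lem:semiconcave}, applied in rescaled normal coordinates, each $\Delta_i(v)/|v|^2$ is
bounded above. Since $\sum_i\Delta_i(v)\ge0$, each is also bounded below. But if $q_i\in\CL(p)$, then
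$\liminf_{v\to0}\Delta_i(v)/|v|^2=-\infty$ by \cite[Proposition 2.5]{CMS}. So $F_Q$ is smooth near
$p$, and the remaining assertions are the first- and second-order conditions for a minimum.
\end{proof}

Following \cite{GJS}, call $(p,v)=(p,v_1,\dots,v_N)$ a \emph{pre-barycenter} if $v_i\in T_pM$ and
$\sum_iv_i=0$. Let $\mathcal P$ be the $Nn$-dimensional manifold of pre-barycenters with every
$v_i\in\Dt(p)$. We give it the measure $d\vol(p)\,dv_1\cdots dv_{N-1}$, and define
\[
\Phi:\mathcal P\to M^N,\qquad\Phi(p,v)=(\exp_pv_1,\dots,\exp_pv_N).
\]
Let $\mathcal P_{\min}$ be the relatively closed set of $(p,v)\in\mathcal P$ with
$p\in\FM(\Phi(p,v))$.

For a Borel function $f_i\ge0$ on $M$, define $f_{i,p}$ on $T_pM$ by
$f_{i,p}(v)=f_i(\exp_pv)J(v)$ for $v\in\Dt(p)$, and $f_{i,p}=0$ elsewhere. Thus
\begin{equation}\label{eq:pull}
\int_Ef_{i,p}\,dv=\int_{\exp_p(E\cap\Dt(p))}f_i\,d\vol\qquad\text{for Borel }E\subset T_pM .
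\end{equation}

The following formula is of Kac--Rice type. Such formulas for minimum contrast estimators with a
Euclidean parameter go back at least to Skovgaard \cite{Sk}.

\begin{prop}\label{prop:count}
For Borel functions $f_1,\dots,f_N\ge0$ and Borel $A\subset M$,
\[
\int_{M^N}\#\big(\FM(Q)\cap A\big)\prod_if_i(q_i)\,dQ=\int_A\rho\,d\vol,
\]
where
\begin{equation}\label{eq:rho}
\rho(p)=\int_{\{v\,:\,(p,v)\in\mathcal P_{\min}\}}\det\Big(\sum_iH(v_i)\Big)\prod_if_{i,p}(v_i)\,dv_1\cdots dv_{N-1}.
\end{equation}
\end{prop}

\begin{proof}
We first compute the Jacobian of $\Phi$. Take a curve in $\mathcal P$, put $q_i=\exp_pv_i$, and let
$\dot v_i$ be the covariant derivative of $v_i$ along the curve. The vectors
$(\dot p,\dot v_1,\dots,\dot v_{N-1})\in(T_pM)^N$ identify the tangent space of $\mathcal P$ with
$(T_pM)^N$. Our measure corresponds to Lebesgue measure under this identification, and
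$\dot v_N=-\sum_{i<N}\dot v_i$.

Let $E_i$ be the derivative of $\exp_p$ at $v_i$. Differentiating \eqref{eq:grad} gives
$\dot v_i=-H(v_i)\dot p+E_i^{-1}\dot q_i$, that is,
\[
\dot q_i=E_i\big(\dot v_i+H(v_i)\dot p\big).
\]
In the linear map $(\dot v_1,\dots,\dot v_{N-1},\dot p)\mapsto(\dot v_i+H(v_i)\dot p)_{i\le N}$, add
the first $N-1$ components to the last. The last becomes $\sum_iH(v_i)\dot p$, and the matrix becomes
block triangular. So the Jacobian of $\Phi$ is $|\det\sum_iH(v_i)|\prod_iJ(v_i)$.

By Lemma \ref{lem:mean}(b), the determinant is nonnegative on $\mathcal P_{\min}$. By the same lemma,
$(p,v)\mapsto p$ is a bijection from $\mathcal P_{\min}\cap\Phi^{-1}(Q)$ onto $\FM(Q)$. Now apply the
area formula to $\Phi$ on the Borel set $\{(p,v)\in\mathcal P_{\min}:p\in A\}$.
\end{proof}

\section{Comparison with Euclidean means}\label{sec:comparison}

For $E\subset\R^n$ of finite measure, let $E^*$ be the ball about $0$ with $|E^*|=|E|$. The next lemma
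collects the Euclidean facts we need. It is essentially contained in \cite{BC,JL}, and is proved in
Appendix \ref{sec:app}.

\begin{lemma}\label{lem:euclid}
Let $u_1,\dots,u_N\ge0$ be integrable on $\R^n$, and let $u=u_1*\dots*u_N$. The following bounds hold
at every point.
\begin{itemize}
\item[(a)] Let $h_1,\dots,h_N\ge0$ be integrable, radial and nonincreasing, with
$\int_Eu_i\le\int_{E^*}h_i$ for all Borel $E$ of finite measure. Then $u\le(h_1*\dots*h_N)(0)$.
\item[(b)] If $u_i\le L$ and $\int u_i\le I$ for all $i$, then $N^nu\le\sig LI^{N-1}$.
\item[(c)] $N^nu\le(eN)^{n/2}\prod_i\|u_i\|_{N/(N-1)}$. In particular, $\sig\le(eN)^{n/2}$.
\end{itemize}
\end{lemma}

Suppose that $v\in\Dt(p)$, that $\Ric\ge-(n-1)\kappa^2$ along the geodesic $\exp_p(tv)$,
$0\le t\le1$, and that $\kappa|v|\le s$. The Bishop and Laplacian comparison theorems
\cite{Chavel,Sakai} give
\begin{equation}\label{eq:bishop}
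J(v)\le\Big(\frac{\sinh s}{s}\Big)^{n-1},\qquad \tr H(v)\le n\,s\coth s .
\end{equation}
For $s=0$ these read $J\le1$ and $\tr H\le n$. On $\mathcal P_{\min}$ the matrix $\sum_iH(v_i)$ is
positive semidefinite. So, as in \cite{KP2}, the arithmetic--geometric mean inequality applies:
\begin{equation}\label{eq:amgm}
\det\Big(\sum_iH(v_i)\Big)\le\Big(\frac1n\sum_i\tr H(v_i)\Big)^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By \eqref{eq:bishop} and \eqref{eq:amgm}, the determinant in \eqref{eq:rho} is at most $N^n$. Having
used minimality in this way, we enlarge the domain of integration to all of $(T_pM)^{N-1}$ and obtain
\[
\rho(p)\le N^n(f_{1,p}*\dots*f_{N,p})(0).
\]
Identify $T_pM$ isometrically with $\R^n$. Since $J\le1$, the set $\exp_p(E\cap\Dt(p))$ has volume at
most $|E|$. So \eqref{eq:pull} gives $\int_Ef_{i,p}\le\int_{E^*}f_i^*$, and Lemma \ref{lem:euclid}(a)
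yields $\rho(p)\le N^n(f_1^**\dots*f_N^*)(0)$ for every $p$. The first assertion now follows from
Proposition \ref{prop:count}. For the second, take $f_i=1_S$ and use Lemma \ref{lem:euclid}(b).
\end{proof}

Combining Theorem \ref{thm:comparison} with parts (b) and (c) of Lemma \ref{lem:euclid} gives the
following. It contains the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:ricci}.

\begin{cor}\label{cor:indep}
Suppose $\Ric\ge0$, and let $X_1,\dots,X_N$ be independent with densities $f_1,\dots,f_N$. For every
Borel $A\subset M$,
\[
\Pr\{\FM(\X)\cap A\ne\emptyset\}\le
\min\Big\{\sig\max_i\|f_i\|_\infty,\ (eN)^{n/2}\prod_i\|f_i\|_{N/(N-1)}\Big\}\vol(A).
\]
\end{cor}

For data in a bounded region, negative curvature costs only a factor that does not depend on $N$.

\begin{prop}\label{prop:negative}
Let $X_1,\dots,X_N$ be independent, with densities that are at most $L$ and vanish off $\bar B_R(o)$.
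Suppose that $\Ric\ge-(n-1)\kappa^2$ on $\bar B_{3R}(o)$, where $\kappa\ge0$, and put $s=3\kappa R$.
For every Borel $A\subset M$,
\[
\Pr\{\FM(\X)\cap A\ne\emptyset\}\le\Big(\frac{\sinh s}{s}\Big)^{n-1}(s\coth s)^n\,\sig\,L\,\vol(A).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:mean}(a), $\rho$ vanishes off $\bar B_{2R}(o)$. A minimal geodesic from a point
$p\in\bar B_{2R}(o)$ to a point of $\bar B_R(o)$ has length at most $3R$ and stays in
$\bar B_{3R}(o)$. So \eqref{eq:bishop} holds wherever $f_{i,p}(v)\ne0$. Hence
\[
\rho(p)\le(s\coth s)^nN^n(f_{1,p}*\dots*f_{N,p})(0),
\]
where $f_{i,p}\le L(\sinh s/s)^{n-1}$ and $\int f_{i,p}=1$. Apply Lemma \ref{lem:euclid}(b) and
Proposition \ref{prop:count}.
\end{proof}

\section{The constant is sharp and detects Ricci curvature}\label{sec:converse}

We test \eqref{eq:ricci} on uniform distributions on small ellipsoids. Fix $p\in M$, and identify
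$T_pM$ isometrically with $\R^n$. Choose $\delta>0$ so small that $B_\delta(p)$ is strongly convex,
contains no cut point of any of its points, and has the property that
\begin{equation}\label{eq:convex}
\Hess c(\cdot,q)\ge\tfrac12g\quad\text{on }B_\delta(p),\quad\text{for all }q\in B_\delta(p).
\end{equation}
If $Q\in B_{\delta/2}(p)^N$, then $\FM(Q)\subset B_\delta(p)$ by Lemma \ref{lem:mean}(a) with $o=p$.
So $\FM(Q)$ is a single point, the only critical point of $F_Q$ in $B_\delta(p)$.

Let $D$ be a linear map of $\R^n$ with $\det D=1$, and let $n\tau$ be the trace of the quadratic form
$u\mapsto\Ric_p(Du,Du)$. For small $r>0$ put $S_r=\exp_p(rDB)$ and $L_r=1/\vol(S_r)$. Let $\rho_r$ be
the function \eqref{eq:rho} with every $f_i$ equal to $L_r1_{S_r}$.

\begin{prop}\label{prop:expansion}
For small $r$, the function $\rho_r$ is a density for the unique mean of $N$ independent uniform
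points of $S_r$, and it is lower semicontinuous at $p$. There is $\gamma>0$, depending only on $n$
and $N$, such that, for fixed $N$ and $D$,
\begin{equation}\label{eq:expansion}
\rho_r(p)=\sig L_r\big(1-\gamma\tau r^2+O(r^3)\big)\qquad\text{as }r\to0 .
\end{equation}
\end{prop}

\begin{proof}
Take $r$ so small that $S_r$ is an open subset of $B_{\delta/2}(p)$. The first assertion follows from
uniqueness and Proposition \ref{prop:count}. Suppose that $(p',v)\in\mathcal P$, with
$p'\in B_\delta(p)$ and $\Phi(p',v)\in S_r^N$. Then $p'$ is a critical point of $F_{\Phi(p',v)}$, so
$(p',v)\in\mathcal P_{\min}$. Thus, for $p'$ near $p$, the integrand in \eqref{eq:rho} is a positive
continuous function of $(p',v)$ on an open set, and is zero elsewhere. Trivializing $TM$ near $p$ by
an orthonormal frame and applying Fatou's lemma gives lower semicontinuity.

The set $\Omega=\{(u_1,\dots,u_N)\in B^N:\sum_iu_i=0\}$, with the measure $du_1\cdots du_{N-1}$, has
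total mass $\sig/N^n$. This measure is invariant under permutations of the $u_i$ and under the
diagonal action of the orthogonal group. Let $a$ be the average of $|u|^2$ over $B$, and let $b>0$
be the average of $|u_1|^2$ over $\Omega$. By invariance, the average of $\Ric_p(Du,Du)$ over $B$ is
$\tau a$, and the average of $\Ric_p(Du_i,Du_i)$ over $\Omega$ is $\tau b$.

We use the standard expansions
\[
J(v)=1-\tfrac16\Ric(v,v)+O(|v|^3),\qquad H(v)=I-\tfrac13\mathcal R_v+O(|v|^3),
\]
where $\mathcal R_v$ is the Jacobi operator, which is quadratic in $v$ and has trace $\Ric(v,v)$.
They give $L_rr^n=1+\frac16\tau ar^2+O(r^3)$ and, for $v_i=rDu_i$,
\[
\det\Big(\sum_iH(v_i)\Big)\prod_iJ(v_i)
=N^n\Big(1-\frac{N+2}{6N}\,r^2\sum_i\Ric_p(Du_i,Du_i)+O(r^3)\Big).
\]
Integrating over $\Omega$,
\[
\rho_r(p)=\sig L_r\,(L_rr^n)^{N-1}\Big(1-\frac{N+2}{6}\,\tau br^2+O(r^3)\Big).
\]
This is \eqref{eq:expansion} with $6\gamma=(N+2)b-(N-1)a$.

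To see that $\gamma>0$, apply Lemma \ref{lem:euclid}(b) at the origin to $N$ copies of
$(1-s|u|^2)1_B(u)$, for small $s>0$, with $L=1$ and $I=1-sa$. We get
$1-sNb+O(s^2)\le(1-sa)^{N-1}$. Hence $Nb\ge(N-1)a$, and $6\gamma\ge2b>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
Corollary \ref{cor:indep} shows that (i) implies (ii). Now suppose that (ii) holds with a constant
$\sigma'$ in place of $\sig$. Apply it to the uniform law on $S_r$, and let $A$ be a ball shrinking
to $p$. Lower semicontinuity gives $\rho_r(p)\le\sigma'L_r$. Letting $r\to0$ in \eqref{eq:expansion}
shows that $\sigma'\ge\sig$.

If $\sigma'=\sig$, then \eqref{eq:expansion} forces $\tau\ge0$ for every $D$. This is vacuous when
$n=1$, in which case $\Ric=0$. For $n\ge2$, take $D=\mathrm{diag}(\lambda^{n-1},\lambda^{-1},\dots,\lambda^{-1})$
in an orthonormal basis with first vector $w$, and let $\lambda\to\infty$. We get $\Ric_p(w,w)\ge0$.
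Since $p$ and $w$ are arbitrary, (i) holds.
\end{proof}

\section{Minimizers of randomly perturbed semiconcave functions}\label{sec:perturb}

This section is purely Euclidean. Fix $1\le k\le n$, and write points of $\R^n$ as
$z=(x,y)\in\R^{n-k}\times\R^k$. Let $\Lambda\ge1$, and let $G:\BB_2\to\R$ be a continuous function
such that $G-\frac\Lambda2|z|^2$ is concave. For $W\in C^2(\BB_2)$, put
\[
\|W\|=\sup_{\BB_2}\,\max\{|\nabla W|,\ \|\nabla^2W\|_{\rm op}\}.
\]

\begin{thm}\label{thm:perturb}
Let $W$ be a random element of $C^2(\BB_2)$. Suppose that, for some constant $\beta$,
\begin{equation}\label{eq:W}
\Pr\{\nabla W(z)\in E,\ 1+\|W\|\ge s\}\le\beta\,s^{-n-1}|E|
\end{equation}
for all $z\in\BB_1$, all $s\ge1$ and all Borel $E\subset\R^n$. Let $A\subset\R^k$ be Borel. Then the
probability that $G+W$ attains its minimum over $\BB_2$ at some $(x,y)\in\BB_1$ with $y\in A$ is at
most $C_n\beta\Lambda^k|A|$, where $C_n$ depends only on $n$.
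\end{thm}

The idea is that, once $\|W\|$ is bounded, the minimizers must lie in a deterministic contact set.
Such sets are familiar from the Alexandrov--Bakelman--Pucci method, in particular in the form used by
Savin \cite{Savin}. For $t\ge1$, let $\Gamma_t$ be the set of $z\in\BB_1$ for which there is
$\xi\in\R^n$ with $|\xi|\le t$ and
\begin{equation}\label{eq:below}
G(w)\ge G(z)+\xi\cdot(w-z)-\tfrac t2|w-z|^2\qquad\text{for all }w\in\BB_2 .
\end{equation}
This set is compact. By semiconcavity there is also $\xi'$ with
\begin{equation}\label{eq:above}
G(w)\le G(z)+\xi'\cdot(w-z)+\tfrac\Lambda2|w-z|^2\qquad\text{for all }w\in\BB_2 .
\end{equation}
Comparing the two inequalities near $z$ shows that $G$ is differentiable at $z$ and that
$\xi=\xi'=\nabla G(z)$. Define
\[
T=(T_x,T_y):\Gamma_t\to\R^{n-k}\times\R^k,\qquad T(z)=\nabla G(z)+2tz .
\]
Note that $|T|\le3t$.

\begin{lemma}\label{lem:contact}
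Put $\Lambda'=\Lambda+6t$. For $z,z'\in\Gamma_t$ and open $A\subset\R^k$:
\begin{itemize}
\item[(a)] $|T(z)-T(z')|\ge t|z-z'|$;
\item[(b)] $|T(z)-T(z')|^2\le\Lambda'\,(T(z)-T(z'))\cdot(z-z')$;
\item[(c)] $|T(\Gamma_t\cap\{y\in A\})|\le(6t)^{n-k}(\Lambda')^k|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\phi(w)=G(w)+t|w|^2$. By \eqref{eq:below} and \eqref{eq:above}, for $z\in\Gamma_t$ and
$w\in\BB_2$,
\begin{equation}\label{eq:twosided}
\tfrac t2|w-z|^2\ \le\ \phi(w)-\phi(z)-T(z)\cdot(w-z)\ \le\ \tfrac{\Lambda'}2|w-z|^2 .
\end{equation}
Write $\Delta=T(z)-T(z')$.

(a) Take $w=z'$ in the left inequality, exchange $z$ and $z'$, and add. This gives
$\Delta\cdot(z-z')\ge t|z-z'|^2$.

(b) We use the usual argument for the Baillon--Haddad inequality \cite{BH}. Since
$|\Delta|\le6t\le\Lambda'$, the point $w=z'+\Delta/\Lambda'$ lies in $\BB_2$. Bound $\phi(w)$ below by
the left inequality of \eqref{eq:twosided} at $z$, and above by the right inequality at $z'$. The
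result is
\[
\phi(z)+T(z)\cdot(z'-z)+\frac{|\Delta|^2}{2\Lambda'}\le\phi(z').
\]
Exchange $z$ and $z'$ and add.

(c) By (b), $T$ is continuous, so the set $Y=T(\Gamma_t\cap\{y\in A\})$ is $\sigma$-compact. Fix
$\zeta\in\R^{n-k}$. Suppose that $z=(x,y)$ and $z'=(x',y')$ in $\Gamma_t$ satisfy
$T_x(z)=T_x(z')=\zeta$. Then (b) involves only the last $k$ coordinates, and gives
\[
|T_y(z)-T_y(z')|\le\Lambda'|y-y'| .
\]
So the slice of $Y$ over $\zeta$ is the image of a subset of $A$ under a $\Lambda'$-Lipschitz map,
and has $k$-dimensional measure at most $(\Lambda')^k|A|$. The slice is empty unless $|\zeta|\le3t$.
Apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perturb}]
By outer regularity we may assume that $A$ is open. Let $\mathcal E$ be the event in the theorem. The
events $\mathcal E_t=\{t/2\le1+\|W\|<t\}$, for $t=2,4,8,\dots$, partition the probability space.

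Fix $t$, and put $Z=\Gamma_t\cap\{y\in A\}$. Given $\eps>0$, cover $T(Z)$ by countably many cubes
$I_j$, each meeting $T(Z)$, with $\sum_j|I_j|\le|T(Z)|+\eps$. Let $\delta_j$ be the diameter of
$I_j$, and choose $z_j\in Z$ with $T(z_j)\in I_j$. None of these choices is random.

On $\mathcal E\cap\mathcal E_t$, let $z\in\BB_1$ be a minimizer of $G+W$ with $y\in A$. For
$w\in\BB_2$,
\[
G(w)-G(z)\ge W(z)-W(w)\ge-\nabla W(z)\cdot(w-z)-\tfrac t2|w-z|^2 .
\]
So $z\in Z$ and $\nabla G(z)=-\nabla W(z)$. Choose $j$ with $T(z)\in I_j$. By
Lemma \ref{lem:contact}(a), $|z-z_j|\le\delta_j/t$. Hence
$|\nabla G(z)-\nabla G(z_j)|\le3\delta_j$ and $|\nabla W(z)-\nabla W(z_j)|\le\delta_j$, and therefore
\[
|\nabla W(z_j)+\nabla G(z_j)|\le4\delta_j .
\]
Apply \eqref{eq:W} at $z_j$ with $s=t/2$, sum over $j$, and let $\eps\to0$. Using
Lemma \ref{lem:contact}(c) and $\Lambda'\le7\Lambda t$, we find
\[
\Pr(\mathcal E\cap\mathcal E_t)\le\beta\,(t/2)^{-n-1}(8\sqrt n)^n\,|T(Z)|\le C_n\beta\,t^{-1}\Lambda^k|A| .
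\]
Summing over $t$ completes the proof.
\end{proof}

\section{Fr\'echet sample means of i.i.d.\ random variables}\label{sec:iid}

We first prove a local estimate in which only $m$ of the $N$ data points are random. The other points
are arbitrary. They enter only through Lemma \ref{lem:semiconcave}, and for that reason their cut
loci cause no difficulty.

\begin{prop}\label{prop:local}
Let $\pi:O\to P$ be as in Theorem \ref{thm:general}. Let $p_0\in O$, let $S\subset M$ be compact, and
let $L>0$. There are an open neighborhood $U\subset O$ of $p_0$, a compact set $S_0\subset S$ with
$\vol(S\setminus S_0)\le1/(2L)$, and a constant $C$, such that the following hold for all Borel
$A\subset P$.
\begin{itemize}
\item[(i)] $\vol(U\cap\pi^{-1}(A))\le C\,\vol_P(A)$.
\item[(ii)] Let $2\le m\le N$. Let $Y_1,\dots,Y_m$ be i.i.d., with a density that is at most $2L$ and
vanishes off $S_0$. Let $q_{m+1},\dots,q_N\in M$, and put $Q=(Y_1,\dots,Y_m,q_{m+1},\dots,q_N)$. Then
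\[
\Pr\{\FM(Q)\cap U\cap\pi^{-1}(A)\ne\emptyset\}\le
C\Big(\frac{N+\sum_{j>m}d(o,q_j)}{\sqrt m}\Big)^k\vol_P(A).
\]
\end{itemize}
\end{prop}

\begin{proof}
Obtain $S_0$ by removing from $S$ an open neighborhood of $\CL(p_0)$ of volume at most $1/(2L)$.
Choose coordinates $z=(x,y)$ centered at $p_0$, and coordinates on $P$, in which $\pi(x,y)=y$. After
rescaling, we may assume that the range of $z$ contains $\BB_2$, and that $q\notin\CL(z)$ for all
$(z,q)\in\BB_2\times S_0$. Let $U$ be the interior of $\BB_1$. In these coordinates
$|A\cap\{|y|\le1\}|\le C\,\vol_P(A)$, which gives (i).

For (ii), put $\bar c(z)=\E\,c(z,Y_1)$. On $\BB_2$ we have $F_Q=\sqrt m\,(G+W)$, where
\[
G=\frac1{\sqrt m}\Big(m\bar c+\sum_{j>m}c(\cdot,q_j)\Big),\qquad
W=\frac1{\sqrt m}\sum_{i\le m}\big(c(\cdot,Y_i)-\bar c\big).
\]
By Lemma \ref{lem:semiconcave}, $G$ is as in Section \ref{sec:perturb}, with
$\Lambda=C(N+\sum_{j>m}d(o,q_j))/\sqrt m$. By Theorem \ref{thm:perturb}, it is therefore enough to
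verify \eqref{eq:W} with a constant $\beta$ that depends neither on $m$ nor on the law of the $Y_i$.

Split the $Y_i$ into two groups, of sizes $m_1=\lfloor m/2\rfloor$ and $m_2=m-m_1$. Define $W_1$ and
$W_2$ from these groups as $W$ was defined from the whole sample. They are independent, and
\[
W=\alpha_1W_1+\alpha_2W_2,\qquad\alpha_l=\sqrt{m_l/m}\in[1/\sqrt3,1].
\]
We need two properties of each $W_l$.

First, the $z$-derivatives of $c$ of order at most $3$ are bounded on $\BB_2\times S_0$. By
Hoeffding's inequality, each derivative of $W_l$ of order at most $3$ has $(n+1)$-st moment at most
$C$ at each point of $\BB_2$. The Sobolev space of functions with three derivatives in
$L^{n+1}(\BB_2)$ embeds in $C^2(\BB_2)$. Hence $\E\|W_l\|^{n+1}\le C$, and
\begin{equation}\label{eq:tail}
\Pr\{1+2\|W_l\|\ge s\}\le Cs^{-n-1}\qquad(s\ge1).
\end{equation}

Second, fix $z\in\BB_1$. By \eqref{eq:pull}, $\exp_z^{-1}(Y_i)$ has density at most $2L$ times the
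maximum of $J$ over the compact set $\{\exp_w^{-1}(q):w\in\BB_2,\ q\in S_0\}$. By \eqref{eq:grad}, the
coordinate gradient $\nabla_zc(z,Y_i)$ is the image of $\exp_z^{-1}(Y_i)$ under a linear isomorphism
whose determinant is bounded away from zero. So it has density at most some constant $L'$. By
Lemma \ref{lem:euclid}(b),(c), the average of $m_l$ such vectors has density at most
$(em_l)^{n/2}L'$; this is trivial if $m_l=1$. Hence $\nabla W_l(z)$ has density at most $e^{n/2}L'$.

If $1+\|W\|\ge s$, then $1+2\|W_l\|\ge s$ for $l=1$ or $l=2$. Conditionally on $W_l$, the vector
$\nabla W(z)$ has density at most $(3e)^{n/2}L'$, by the second property applied to the other group.
Together with \eqref{eq:tail}, this proves \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In case (a), put $\mu_0=\mu$ and $\alpha=1$, and choose $R$ with $S\subset\bar B_R(o)$. In case (b),
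truncate the density of the absolutely continuous part of $\mu$. This gives $\alpha\in(0,1]$, $L>0$,
a compact set $S$, and a probability measure $\mu_0$ with $\mu\ge\alpha\mu_0$, whose density is at
most $L$ and vanishes off $S$. In this case put $R=1+\int d(o,\cdot)\,d\mu$. The event
\[
\mathcal G_N=\Big\{\sum_{i\le N}d(o,X_i)\le RN\Big\}
\]
has probability $1$ in case (a). In case (b) its probability tends to $1$, by the law of large
numbers.

On $\mathcal G_N$ we have $\FM(\X)\subset\bar B_{2R}(o)$, by Lemma \ref{lem:mean}(a). Cover the compact
set $K\cap\bar B_{2R}(o)$ by finitely many neighborhoods from Proposition \ref{prop:local}. Let $U$ be
one of them, with its set $S_0$. It is enough to estimate $\Pr(\mathcal G_N\cap\mathcal E)$, where
\[
\mathcal E=\{\FM(\X)\cap U\cap\pi^{-1}(A)\ne\emptyset\}.
\]

Since $\mu_0(S_0)\ge\frac12$, the measure $\nu=\mu_0|_{S_0}/\mu_0(S_0)$ satisfies $\nu\le2\mu_0$. So
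$\mu=\theta\nu+(1-\theta)\nu'$, where $\theta=\alpha/2$ and $\nu'$ is a probability measure. We may
therefore generate $\X$ as follows. Mark each index independently with probability $\theta$. Then
draw the marked points from $\nu$ and the others from $\nu'$, all independently. Let $m$ be the number
of marks, and let $\mathcal H=\{m\ge\max(2,\theta N/2)\}$. Chernoff's bound gives
$\Pr(\mathcal H^c)\le Ce^{-\theta N/8}$.

Condition on the marks and on the unmarked points. On $\mathcal G_N$, the distances from $o$ to the
unmarked points have sum at most $RN$. So Proposition \ref{prop:local}(ii) yields
\begin{equation}\label{eq:good}
\Pr(\mathcal G_N\cap\mathcal H\cap\mathcal E)\le
C\Big(\frac{(1+R)N}{\sqrt{\theta N/2}}\Big)^k\vol_P(A)\le CN^{k/2}\vol_P(A).
\end{equation}
This proves case (b), with $\eta_N=\Pr(\mathcal G_N^c)+Ce^{-\theta N/8}$.

In case (a) we have $\theta=\frac12$, and both $\nu$ and $\nu'$ are at most $2\mu$. Conditionally on
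the marks alone, the $X_i$ are thus independent, with densities that are at most $2L$ and vanish off
$\bar B_R(o)$. The Ricci curvature is bounded below on the compact set $\bar B_{3R}(o)$. So
Propositions \ref{prop:negative} and \ref{prop:local}(i) give
\[
\Pr(\mathcal H^c\cap\mathcal E)\le Ce^{-N/16}N^{n/2}\,\vol(U\cap\pi^{-1}(A))\le C\,\vol_P(A).
\]
Adding this to \eqref{eq:good} proves case (a). None of the constants depends on $\mu$ except through
$S$ and $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tube}]
Let $\iota:\Sigma\to M$ be the immersion, and let $R$ and $\mathcal G_N$ be as in the preceding proof.
The set $\iota^{-1}(\bar B_{2R+1}(o))$ is compact. Cover it by finitely many relatively compact open
sets $V_j\subset\Sigma$, each so small that there is a submersion $\pi_j:O_j\to\R^k$, defined on an
open set containing $\iota(\overline{V_j})$, that vanishes on $\iota(V_j)$. Choose $\eps_0\in(0,1]$
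such that, for every $j$, the closed $\eps_0$-neighborhood $K_j$ of $\iota(\overline{V_j})$ lies in
$O_j$.

Let $\eps\le\eps_0$. A point $p\in\bar B_{2R}(o)$ within distance $\eps$ of $\iota(\Sigma)$ is joined
to some $\iota(V_j)$ by a geodesic of length at most $\eps$, which lies in $K_j$. So $p\in K_j$ and
$|\pi_j(p)|\le C\eps$. Apply Theorem \ref{thm:general} to each pair $(\pi_j,K_j)$, with $A$ the closed
ball of radius $C\eps$ about $0$, and add $\Pr(\mathcal G_N^c)$. For $\eps>\eps_0$ the assertion holds
trivially once $C\ge\eps_0^{-k}$.
\end{proof}

\begin{remark}\label{rem:sharp}
If $K$ has an interior point $p$, the exponent $k/2$ in \eqref{eq:general} cannot be lowered. Take
$\delta$ as in \eqref{eq:convex}, and $r<\delta/2$ with $\bar B_{2r}(p)\subset K$. Let $\mu$ be the
image under $\exp_p$ of the uniform law on the ball of radius $r$ in $T_pM$. By \eqref{eq:grad},
$\E|\grad F_\X(p)|^2\le Nr^2$. By \eqref{eq:convex}, the mean $\bar X\in\bar B_{2r}(p)$ satisfies
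$d(p,\bar X)\le\frac2N|\grad F_\X(p)|$. So $d(p,\bar X)\le4r/\sqrt N$ with probability at least $3/4$,
and in that case $\pi(\bar X)$ lies in a fixed set of volume $O(N^{-k/2})$.

The term $\eta_N$ is needed in case (b): if $\mu$ has an atom, then so does the law of the mean. A
point mass shows that singular laws must in general be excluded.
\end{remark}

\begin{example}\label{ex:moment}
The moment hypothesis in Theorem \ref{thm:general}(b) is also needed. Let $M$ be the hyperbolic plane,
with Fermi coordinates $(x,y)$ about a geodesic $\ell=\{y=0\}$, so that
\[
\cosh d\big((x,y),(x',y')\big)=\cosh y\cosh y'\cosh(x-x')-\sinh y\sinh y' .
\]
Let $\mu$ be the average of the uniform law on the unit ball about $(0,0)$ and a law on $\ell$ with
infinite first moment. Let $p=(x_N,y_N)$ be the sample mean, which is unique. We claim that
$\sqrt N\,y_N\to0$ in probability. This contradicts \eqref{eq:general} for $\pi=y$ and $K=M$.

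For $q\in\ell$, the distance formula gives $\partial_yc(p,q)=d\coth d\,\tanh y_N$, where $d=d(p,q)$.
For $q=(x',y')$ put
\[
\psi(x,q)=\partial_yc((x,0),q)=-\frac{d_x}{\sinh d_x}\,\sinh y',\qquad d_x=d((x,0),q).
\]
The function $c(\cdot,q)$ is convex along the geodesics $y\mapsto(x,y)$, and $\psi(x,q)=0$ for
$q\in\ell$. So the equation $\partial_yF_\X(p)=0$ implies
\begin{equation}\label{eq:hyp}
|\tanh y_N|\sum_{X_i\in\ell}d(p,X_i)\le\sup_x\Big|\sum_i\psi(x,X_i)\Big|
\le\int_\R\Big|\sum_i\partial_x\psi(x,X_i)\Big|\,dx .
\end{equation}
On the support of $\mu$ we have $|\psi|+|\partial_x\psi|\le Ce^{-|x|/2}$, and
$\E\,\partial_x\psi(x,X_1)=0$ by symmetry in $\ell$. Hence the right-hand side of \eqref{eq:hyp} has
expectation $O(\sqrt N)$. The sum on the left is at least
\[
\sum_{j\le N/2}d(X_{2j-1},X_{2j})\,1_{\{X_{2j-1},X_{2j}\in\ell\}} .
\]
The terms of this sum are i.i.d., nonnegative, and of infinite mean, so the sum divided by $N$ tends
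to infinity almost surely. The claim follows.
\end{example}

\section{An application to equivariant and partial scaling-rotation means}\label{sec:psr}

Suppose that $M$ is the quotient of a complete, connected manifold $(\tilde M,\tilde g)$ by a free
isometric action of a finite group, with quotient map $\quo$. The \emph{equivariant Fr\'echet means}
of $Q\in M^N$ form the set $\EFM(Q)=\quo^{-1}(\FM(Q))$; see \cite[Section 7]{GJS}. Let
$\tilde\Sigma\subset\tilde M$ be a properly embedded submanifold of codimension $k\ge1$. Then
$\quo|_{\tilde\Sigma}$ is a proper immersion, and
$\tilde d(\EFM(Q),\tilde\Sigma)=d(\FM(Q),\quo(\tilde\Sigma))$. So, under the hypotheses of
Corollary \ref{cor:tube},
\begin{equation}\label{eq:efm}
\Pr\{\tilde d(\EFM(\X),\tilde\Sigma)\le\eps\}\le C(\sqrt N\,\eps)^k+\eta_N .
\end{equation}

We specialize to the setting of \cite[Section 9]{GJS}. There $\tilde M=SO(m)\times\mathrm{Diag}^+(m)$,
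with $m\ge2$ and a product metric that is bi-invariant on the first factor and Euclidean in the
coordinates $\log D_{ii}$ on the second. The group consists of the even signed permutations. The map
$(U,D)\mapsto UDU^T$ descends to a smooth proper map $\bar{\mathcal F}$ from $M$ to the space
$\mathrm{Sym}^+(m)$ of symmetric positive-definite matrices. Over the matrices with distinct
eigenvalues, $\bar{\mathcal F}$ is a diffeomorphism. The \emph{partial scaling-rotation} (PSR) means
of a sample of such matrices are the equivariant Fr\'echet means of its preimage in $M$.

It is shown in \cite{GJS} that, for absolutely continuous data, PSR means almost surely have distinct
eigenvalues. We can now say how far apart the eigenvalues are.

\begin{cor}
Let $X_1,X_2,\dots$ be i.i.d.\ absolutely continuous $\mathrm{Sym}^+(m)$-valued random variables with
$\E\|\log X_1\|<\infty$. There are a constant $C$ and a sequence $\eta_N\to0$ such that, for all
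$N\ge2$ and $\eps\ge0$,
\[
\Pr\Big\{\text{some PSR mean $(U,D)$ of $\X$ has }\min_{i\ne j}|\log D_{ii}-\log D_{jj}|\le\eps\Big\}
\le C\sqrt N\,\eps+\eta_N .
\]
If $X_1$ has bounded density and compact support, we may take $\eta_N=0$.
\end{cor}

\begin{proof}
Almost surely each $X_i$ has distinct eigenvalues. The points $\bar{\mathcal F}^{-1}(X_i)$ are then
i.i.d.\ and absolutely continuous. They have finite first moment, because $SO(m)$ is compact and
$\E\|\log X_1\|<\infty$. If $X_1$ has bounded density and compact support, then so do they, because
$\bar{\mathcal F}$ is smooth and proper. The distance from $(U,D)$ to the hypersurface
$\{D_{ii}=D_{jj}\}$ is a constant multiple of $|\log D_{ii}-\log D_{jj}|$. Apply \eqref{eq:efm} to
each of these hypersurfaces.
\end{proof}

\begin{remark}
The manifold $M$ of this section has nonnegative curvature, as do Kendall's spaces of planar shapes,
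which are complex projective spaces. So the explicit bound \eqref{eq:ricci} holds in both settings.
\end{remark}

\appendix
\section{Proofs of some technical results}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:semiconcave}]
Choose $\delta>0$ smaller than the injectivity radius at every point of $\BB_2$. Fix $q\in M$ and
$z_0\in\BB_2$. If $d(z_0,q)\le\delta$, put $\varphi=c(\cdot,q)$. Otherwise, let $q'$ be the point at
distance $\delta$ from $z_0$ on a minimal geodesic to $q$, and put
\[
\varphi=\tfrac12\big(d(\cdot,q')+d(z_0,q)-\delta\big)^2 .
\]
In both cases $\varphi$ is smooth near $z_0$, and $\varphi\ge c(\cdot,q)$ with equality at $z_0$. The
function $c$ is smooth near the compact set $\{(z,q'):z\in\BB_2,\ d(z,q')\le\delta\}$, and $d$ is
smooth near the part of this set where $d=\delta$. So the coordinate Hessian of $\varphi$ at $z_0$ is
at most $C(1+d(o,q))$ times the identity, with $C>0$ independent of $z_0$ and $q$.

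Thus $c(z,q)-C(1+d(o,q))|z|^2$ is touched from above, at each point, by a smooth function with
negative definite Hessian there. On a line segment, such a function minus an affine function cannot
have an interior minimum. Hence it is concave.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:euclid}]
The hypotheses are unchanged if $u_1$ is translated, so it is enough to bound $u(0)$.

(a) The Brascamp--Lieb--Luttinger rearrangement inequality \cite{BLL} gives
\[
(u_1*\dots*u_N)(0)\le(u_1^**\dots*u_N^*)(0).
\]
For a ball $B'$ about $0$ we have $\int_{B'}u_i^*=\sup_{|E|=|B'|}\int_Eu_i\le\int_{B'}h_i$. By the
layer-cake formula, $\int u_i^*w\le\int h_iw$ for every radial nonincreasing $w\ge0$. A convolution of
nonnegative radial nonincreasing functions is again radial and nonincreasing. So we may replace the
$u_i^*$ by the $h_i$ one at a time, and the value of the convolution at $0$ never decreases.

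(b) Apply (a) with $h_i=L1_{B'}$, where $B'$ is the ball about $0$ of volume $I/L$. The hypothesis of
(a) holds because $\int_Eu_i\le\min\{L|E|,I\}$. Then rescale and use \eqref{eq:sigma}.

(c) Let $r=N/(N-1)$, so that the conjugate exponent is $r'=N$. The sharp Young inequality
\cite{Beckner,BL} gives $u(0)\le K_r^{nN}\prod_i\|u_i\|_r$, where $K_r^2=r^{1/r}/(r')^{1/r'}$. Here
$K_r^{2N}=r^{N-1}/N\le e/N$, which proves the first assertion. For the second, take $u_i=1_B$.
\end{proof}

\end{document}
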